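\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\ob}{\overline{\omega}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Indecomposable Abelian Varieties with Large $a$-Number]{Complete Families of Indecomposable Abelian Varieties with Large $a$-Number}
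\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $a$-number stratifies the moduli space $\A_g$ of principally polarized abelian varieties over $\overline{\mathbb{F}}_p$. We determine, for all $g$, $p$ and $a<g$, whether any finitely many indecomposable points with $a$-number at least $a$ lie on a complete curve of such points. For $g\ge 3$ this fails in exactly seven cases. In particular, genus $3$ Kodaira fibrations all of whose fibers have $a$-number at least $2$ exist for $p\ge 11$ and do not exist for $p\le 5$.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}
A principally polarized abelian variety is \emph{indecomposable} if it is not a product of two nonzero principally polarized abelian varieties. The Jacobian of a smooth curve is indecomposable, and in dimension at most $3$ every indecomposable principally polarized abelian variety is such a Jacobian \cite{OU}. Complete curves in the indecomposable locus of $\A_3$ therefore give rise to genus $3$ Kodaira fibrations, meaning non-isotrivial families of smooth genus $3$ curves over a complete curve.

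The usual way to find a complete curve of indecomposable points in a subvariety of $\A_g$ is to cut its Satake closure by general hypersurfaces. This succeeds when the boundary and the decomposable locus both have codimension at least $2$; see Flapan \cite[Proposition 2.1]{Fla}. Over the complex numbers, complete subvarieties of higher dimension in the indecomposable locus were studied by Grushevsky, Mondello, Salvati Manni and Tsimerman \cite{GMST}.

Throughout this paper we work over $k=\overline{\mathbb{F}}_p$. The \emph{$a$-number} of an abelian variety $A$ is $a(A)=\dim_k\Hom(\alpha_p,A)$. Let $\T_{g,a}\subset\A_g$ be the reduced closed substack where the $a$-number is at least $a$, and let $\T_{g,a}^{\ind}$ be its indecomposable part. By work of van der Geer \cite{vdG}, the stack $\T_{g,a}$ has codimension $a(a+1)/2$ and is irreducible for $a<g$. It is a union of Ekedahl--Oort strata, and Oort \cite{Oort} showed that each of these is quasi-affine.

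\begin{defn}
A \emph{complete curve} in a substack $U$ of $\A_g$ is the image of a non-constant morphism to $U$ from a smooth connected projective curve. We say that $U$ has \emph{enough complete curves} if every finite set of $k$-points of $U$ lies on one.
\end{defn}

\begin{question}\label{main question}
For which $g$, $p$ and $a<g$ does $\T_{g,a}^{\ind}$ have enough complete curves?
\end{question}

For $g\ge 3$ and $a\le g-2$ the codimension argument applies. For $a=g-1$ it breaks down, because the products with a supersingular elliptic curve form a divisor. We know of no earlier treatment of this case, nor of a place where the question is posed in print. Our main result answers it completely.

\begin{thm}\label{main theorem}
Let $g\ge 2$ and $0\le a\le g-1$. Then $\T_{g,a}^{\ind}$ has enough complete curves except in the following cases:
\begin{enumerate}
\item\label{e1} $g=2$;
\item\label{e2} $a=g-1$ and $(g,p)$ is one of $(3,2)$, $(3,3)$, $(3,5)$, $(4,2)$, $(4,3)$, $(5,2)$;
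\item\label{e3} $a=g-1$ and $(g,p)=(3,7)$.
\end{enumerate}
In cases \eqref{e1} and \eqref{e2} it contains no complete curve. In case \eqref{e3} all of its complete curves lie in a proper closed subset.
\end{thm}

\begin{cor}\label{kodaira corollary}
If $p\ge 11$, any finitely many smooth genus $3$ curves with $a$-number at least $2$ are fibers of one Kodaira fibration all of whose fibers have $a$-number at least $2$. If $p\le 5$, there is no such fibration.
\end{cor}

We do not decide whether sporadic complete curves exist in case \eqref{e3}. For large $p$, one can avoid much more than the decomposable locus. Define the \emph{degree} of an abelian subvariety $B$ of $(A,\Theta)$ to be $\chi(B,\Theta|_B)$.

\begin{thm}\label{hecke theorem}
Fix $g\ge 3$ and $n\ge 1$. For all sufficiently large $p$, the locus in $\T_{g,g-1}$ of abelian varieties with no nonzero proper abelian subvariety of degree at most $n$ has enough complete curves.
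\end{thm}

The proofs rest on two computations on $\T_{g,g-1}$, both expressed through the class $\ell=\frac{p+1}{2}\lambda$, where $\lambda$ is the Hodge class. First, each branch of the product divisor has normal bundle $-\ell$. This is how a totally geodesic divisor behaves on a complex ball quotient (compare Looijenga \cite{Loo}). Second, the top self-intersection of $\ell$ is
\[\frac12\prod_{i=1}^g\frac{|B_{2i}|}{4i}\bigl(p^i-(-1)^i\bigr),\]
where the $B_{2i}$ are Bernoulli numbers. Together these determine the intersection numbers of the product divisor on a general complete intersection surface. Outside the exceptional cases the divisor is negative definite there, so it can be contracted by the theorems of Artin \cite{Art} and Keel \cite{Keel}. This last way of producing complete curves in characteristic $p$ is not new: it is used for pointed curves by Choi \cite{Choi} and by Chen, Gounelas and Ottem \cite[Section 3]{CGO}.

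Section \ref{strata section} settles the case $a\le g-2$. Section \ref{local section} describes $\T_{g,g-1}$ locally, Section \ref{volume section} computes its volume, and Section \ref{divisor section} studies the product divisor. Section \ref{surface section} turns these computations into criteria for complete curves. Section \ref{hecke section} proves Theorem \ref{hecke theorem}, and Section \ref{main section} proves Theorem \ref{main theorem}.

\section{The $a$-Number Strata and the Decomposable Locus}\label{strata section}
Fix $N\ge 3$ prime to $p$. We write $T_{g,a}$ for the preimage of $\T_{g,a}$ in the moduli scheme with symplectic level $N$ structure, and $T_{g,a}^*$ for its closure in the Satake compactification, on which $\lambda$ is ample \cite[Chapter V]{FC}. The same convention relates other calligraphic and roman letters. For $a<g$, the group $Sp(2g,\Z/N)$ permutes the irreducible components of $T_{g,a}$ transitively, and each of them surjects onto $\T_{g,a}$. Complete curves may therefore be sought in any one component.

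Let $H$ be the first de Rham cohomology of the universal abelian scheme. It is a symplectic bundle with two Lagrangian subbundles: the Hodge bundle $\omega$, with $c_1(\omega)=\lambda$, and the image $\ob$ of Frobenius. The latter is horizontal for the Gauss--Manin connection, and
\begin{equation}\label{conjugate}
\ob\cong(\omega^\vee)^{(p)},\qquad \omega\cap\ob=\ker\bigl(V\colon\omega\to\omega^{(p)}\bigr).
\end{equation}
At a point $A$ this intersection has dimension $a(A)$.

The bundle $H$ and its two Lagrangian subbundles extend to a smooth projective toroidal compactification, and \eqref{conjugate} continues to hold \cite[Section 5]{EvdG}. At a semi-abelian variety with abelian part $B$, the intersection has dimension $a(B)$, because $V$ is invertible on the toric part. Hence the boundary of $T_{g,a}^*$ lies over the union of the $\T_{h,a}$ with $a\le h<g$. In particular it has codimension at least $g$.

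\begin{lem}\label{codimension lemma}
Let $g\ge 3$ and $a<g$. Write $g=g_1+g_2$ and $a=a_1+a_2$ with $g_i\ge 1$ and $0\le a_i\le g_i$. Then
\[\dim\T_{g,a}-\dim(\T_{g_1,a_1}\times\T_{g_2,a_2})\ge 2,\]
unless $a=g-1$ and some $(g_i,a_i)$ equals $(1,1)$, in which case the difference is $1$.
\end{lem}

\begin{proof}
We may assume $a_1<g_1$. The difference is
\[g_1g_2-a_1a_2=(g_1-a_1)g_2+a_1(g_2-a_2)\ge 1.\]
Equality forces $g_2=1$ and $a_1=g_1-1\ge 1$, and then $a_2=1$.
\end{proof}

We use Bertini's irreducibility theorem in the following form. Let $F$ be a closed subset of an irreducible projective variety $W$, and let $d\ge 1$ satisfy $\dim F<d<\dim W$. Then general hypersurfaces of large degree containing $F$ cut out an irreducible, generically reduced subscheme of dimension $d$. It meets any prescribed closed subset of $W\setminus F$ in the expected dimension.

\begin{prop}\label{easy case}
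If $g\ge 3$ and $a\le g-2$, then $\T_{g,a}^{\ind}$ has enough complete curves.
\end{prop}

\begin{proof}
The $a$-number is additive in products, so the decomposable locus has codimension at least $2$ by Lemma \ref{codimension lemma}. So does the boundary. Lift the given points to one component of $T_{g,a}^*$. As in \cite[Proposition 2.1]{Fla}, a general complete intersection curve through them misses both loci.
\end{proof}

\section{Local Structure of the Stratum $a\ge g-1$}\label{local section}
From now on write $\cZ_g=\T_{g,g-1}$, so that $\dim\cZ_g=g$ and $\cZ_1=\A_1$. The points with $a$-number $g$ are called \emph{superspecial}. Let $\cZ_g^\circ$ be their complement in $\cZ_g$. By Section \ref{strata section}, the set $Z_g^*\setminus Z_g^\circ$ is finite. On $Z_g^\circ$, the intersection $K=\omega\cap\ob$ is a subbundle of rank $g-1$.

The next lemma is a case of the comparison between Ekedahl--Oort strata and Schubert varieties in \cite{EvdG}. We identify the tangent space of $\A_g$ with the symmetric bilinear forms on $\omega$ by the Kodaira--Spencer isomorphism.

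\begin{lem}\label{local lemma}
Let $g\ge 2$.
\begin{enumerate}
\item\label{l1} The scheme $Z_g^\circ$ is smooth. Its tangent space consists of the symmetric forms on $\omega$ that vanish on $K\times K$.
\item\label{l2} At a superspecial point, $Z_g$ is formally the cone over $(\mathbb{P}^{g-1},\mathcal{O}(2))$.
\item\label{l3} On the blow-up of $Z_g$ at the superspecial points, $K$ extends to a subbundle of both $\omega$ and $\ob$. The zero divisor of the symplectic pairing $(\omega/K)\otimes(\ob/K)\to\mathcal{O}$ is the reduced exceptional divisor.
\end{enumerate}
\end{lem}

\begin{proof}
Let $z$ be a closed point of the moduli scheme. The connection trivializes $H$ on the first order neighborhood of $z$, compatibly with the symplectic form and with $\ob$. Trivializations with these two properties form a torsor under a smooth group, so this one extends to the formal neighborhood of $z$. There $\ob$ is a constant Lagrangian $L_0$, and $\omega$ defines a map to the Lagrangian Grassmannian. Its differential is the Kodaira--Spencer isomorphism. Hence $Z_g$ is formally isomorphic to the variety
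\[\{L \text{ Lagrangian}\mid \dim(L\cap L_0)\ge g-1\}.\]

This variety is the image of the $\mathbb{P}^1$-bundle over $\mathbb{P}^{g-1}$ of pairs $(K,L)$, where $K$ is a hyperplane of $L_0$ contained in $L$. The map is an isomorphism away from $L_0$, with inverse $L\mapsto(L\cap L_0,L)$. At such a point a tangent vector is a symmetric form on $L$ vanishing on $K\times K$. These forms make up a space of dimension $g$, which proves \eqref{l1}.

Near $L_0$, a Lagrangian $L$ is the graph of a symmetric matrix, and our condition says that the matrix has rank at most $1$. These matrices $c\,uu^t$ form the cone in \eqref{l2}. Its blow-up has local coordinates $c$ and $[u]$, with exceptional divisor $c=0$. On the blow-up we have $K=\ker(u^t)$, and the pairing of $L/K$ with $L_0/K$ is $c$ up to a unit. This proves \eqref{l3}.
\end{proof}

Let $\widetilde{Z}_g$ be the blow-up, at the superspecial points, of the closure of $Z_g$ in the toroidal compactification. Let $s$ be the class of its exceptional divisor. At boundary points $\omega\cap\ob$ has dimension exactly $g-1$. Thus $K$ extends to all of $\widetilde{Z}_g$, and the pairing in Lemma \ref{local lemma}\eqref{l3} has no zeros on the boundary. Put
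\[x=c_1(\omega/K),\qquad y=c_1(\ob/K),\qquad \ell=\tfrac{p+1}{2}\lambda.\]
All classes are taken with rational coefficients.

\begin{cor}\label{xy corollary}
On $\widetilde{Z}_g$ we have $x=\ell-s/2$ and $y=-\ell-s/2$. In particular $x=\ell$ on $Z_g^\circ$.
\end{cor}

\begin{proof}
Lemma \ref{local lemma}\eqref{l3} gives $x+y=-s$. Equation \eqref{conjugate} gives $x-y=c_1(\omega)-c_1(\ob)=(p+1)\lambda$.
\end{proof}

\section{The Volume of the Stratum}\label{volume section}
The \emph{volume} of a $d$-dimensional cycle on $\A_g$ is the degree of $\ell^d$ on the Satake closure of its preimage with level structure, divided by $\#Sp(2g,\Z/N)$. It can be computed on any projective alteration over which the family becomes semi-abelian. It is therefore multiplicative in finite covers, and it is unaffected by adding a constant factor to the family or applying an isogeny of degree prime to $p$.

We need the mass formula of Hashimoto--Ibukiyama and Ekedahl \cite{HI,Eke}. It states that the sum of $1/\#\Aut(A,\Theta)$ over the superspecial points of $\A_g$ is
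\begin{equation}\label{mass}
m_g=\prod_{i=1}^g\frac{|B_{2i}|}{4i}\bigl(p^i+(-1)^i\bigr).
\end{equation}

\begin{prop}\label{volume prop}
For every $g\ge 1$, the volume of $\cZ_g$ is
\[v_g=\frac12\prod_{i=1}^g\frac{|B_{2i}|}{4i}\bigl(p^i-(-1)^i\bigr).\]
\end{prop}

\begin{proof}
For $g=1$ this says that $\lambda$ has degree $1/24$. Let $g\ge 2$, and put $q=-p$ and $\kappa_i=c_i(K)$ on $\widetilde{Z}_g$. By \eqref{conjugate} we have $c_i(\ob)=q^ic_i(\omega)$. This reads $\kappa_i+y\kappa_{i-1}=q^i(\kappa_i+x\kappa_{i-1})$, or
\[(1-q^i)\kappa_i=(q^ix-y)\kappa_{i-1}.\]
Since $\kappa_0=1$ and $\kappa_g=0$, Corollary \ref{xy corollary} gives
\[0=\prod_{i=1}^g(q^ix-y)=\prod_{i=1}^g\Bigl((q^i+1)\ell-(q^i-1)\frac{s}{2}\Bigr).\]
We have $\ell s=0$, because $\ell$ is pulled back from before the blow-up. By Lemma \ref{local lemma}\eqref{l2}, each superspecial point contributes $(-2)^{g-1}$ to $s^g$. Taking degrees, we obtain
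\[v_g\prod_{i=1}^g(q^i+1)=\frac{m_g}{2}\prod_{i=1}^g(q^i-1).\]
Since $q^i\pm 1=(-1)^i\bigl(p^i\pm(-1)^i\bigr)$, the result follows from \eqref{mass}.
\end{proof}

\section{The Product Divisor}\label{divisor section}
Let $g\ge 2$. For a supersingular elliptic curve $E$, let $\cD_{g,E}$ be the image of
\[\iota_E\colon\cZ_{g-1}\to\cZ_g,\qquad B\mapsto E\times B.\]
The \emph{product divisor} is $\cD_g=\sum_E\cD_{g,E}$. By Lemma \ref{codimension lemma}, the remaining components of the decomposable locus of $\cZ_g$ have codimension at least $2$ when $g\ge 3$.

The indecomposable factors of a principally polarized abelian variety are uniquely determined as abelian subvarieties. Hence the finite unramified map $\iota_E$ has degree $\#\Aut(E)$ onto its image, and $\cD_g$ has volume $m_1v_{g-1}$. By Proposition \ref{volume prop}, the ratio of the volumes of $\cD_g$ and $\cZ_g$ is
\begin{equation}\label{rho}
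\rho_g=\frac{m_1v_{g-1}}{v_g}=\frac{g}{6|B_{2g}|}\cdot\frac{p-1}{p^g-(-1)^g}.
\end{equation}

\begin{rem}\label{igusa remark}
For $g=2$, this says that $\cD_2$ has the volume of $5\lambda$. That agrees with the fact that Igusa's form $\chi_{10}$, of weight $10$, vanishes doubly on the decomposable locus of $\A_2$ and nowhere else.
\end{rem}

\begin{lem}\label{restriction lemma}
Let $g\ge 3$. On $\cZ_{g-1}^\circ$ we have, up to $\Q$-linear equivalence,
\[\iota_E^*\cD_g=\cD_{g-1}-\ell.\]
\end{lem}

\begin{proof}
The branches of $\cD_g$ at a point $A\in\cZ_g^\circ$ are smooth, and they correspond to the supersingular elliptic factors of $A$. Such a factor $E$ gives a decomposition $\omega=\omega_E\oplus\omega_B$ with $\omega_E\subset K$. By Lemma \ref{local lemma}\eqref{l1}, restricting a form to $K\times\omega$ defines a surjection from the tangent space of $\cZ_g^\circ$ onto $\Hom(K,(\omega/K)^\vee)$. The tangent space of the branch consists of the tangent vectors that vanish on $\omega_E\times\omega$.

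The normal bundle of the branch is therefore $\Hom(\omega_E,(\omega/K)^\vee)$. As $\omega_E$ is constant, its class is $-\ell$ by Corollary \ref{xy corollary}. Distinct factors give distinct lines in $K$, so any two branches are transversal. Hence the other branches cut out on $\cZ_{g-1}^\circ$ exactly the branches of $\cD_{g-1}$, each with multiplicity one.
\end{proof}

Let $g\ge 3$ and fix an irreducible component $Z^*$ of $Z_g^*$, with $Z^\circ=Z^*\cap Z_g^\circ$. The variety $Z^\circ$ is smooth and has finite complement, so $CH_{g-2}(Z^\circ)=CH_{g-2}(Z^*)$. For Weil divisors $M$ and $M'$ on $Z^*$ we may thus define
\[\langle M,M'\rangle=\deg\bigl(\ell^{g-2}\cdot M\cdot M'\bigr).\]
Let $D$ be the closure in $Z^*$ of the preimage of $\cD_g$.

\begin{prop}\label{numbers}
We have $\langle\ell,D\rangle=\rho_g\langle\ell,\ell\rangle$. For every irreducible component $P$ of $D$,
\[\langle D,P\rangle=(\rho_{g-1}-1)\langle\ell,P\rangle.\]
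\end{prop}

\begin{proof}
The first equality is the definition of $\rho_g$, since the components of $Z_g^*$ are all conjugate. The normalization of $P\cap Z^\circ$ is a finite \'etale cover of $B\!\Aut(E)\times\cZ_{g-1}^\circ$ for some $E$. The latter stack is irreducible, so the pullback of $\cD_{g-1}$ to the cover has $\ell$-degree $\rho_{g-1}\langle\ell,P\rangle$. Now apply Lemma \ref{restriction lemma}.
\end{proof}

\begin{lem}\label{arithmetic lemma}
Let $g\ge 3$. For the six pairs $(g,p)$ in Theorem \ref{main theorem}\eqref{e2} we have $\rho_{g-1}-1=\rho_g$. For $(g,p)=(3,7)$ we have $\rho_{g-1}-1=1/4$. For all other pairs $\rho_{g-1}<1$.
\end{lem}

\begin{proof}
Put $c_h=h/(6|B_{2h}|)$, so that $c_2,c_3,c_4,c_5$ are $10,21,20,11$. Equation \eqref{rho} gives:
\[\begin{array}{c|cccc}
p&\rho_2&\rho_3&\rho_4&\rho_5\\ \hline
2&10/3&7/3&4/3&1/3\\
3&5/2&3/2&1/2&\\
5&5/3&2/3&&\\
7&5/4&&&\\
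11&5/6&&&
\end{array}\]
Each of $\rho_2$, $\rho_3$, $\rho_4$ decreases with $p$, so it remains to bound $\rho_h$ for $h\ge 5$. In that range
\[\frac{c_{h+1}}{c_h}=\frac{4\pi^2\,\zeta(2h)}{2h(2h+1)\,\zeta(2h+2)}<1.\]
Hence $\rho_h\le 11(p-1)/(p^5-1)\le 11/31$.
\end{proof}

\section{General Complete Intersection Surfaces}\label{surface section}
We keep $g\ge 3$ and the component $Z^*$. Let $\Delta$ be a reduced divisor on $Z^*$, and let $F\subset Z^*\setminus\Delta$ be a finite set or a complete curve. Let $Y$ be the irreducible surface, with its reduced structure, cut out by $g-2$ general members of $|m\ell|$ containing $F$, where $m$ is large and divisible.

Since $g-2\ge 1$, the surface $Y$ misses the finite set $\Delta\setminus Z^\circ$. Each component $P_i$ of $\Delta$ therefore restricts to a Cartier divisor $C_i$ on $Y$. By Bertini's theorem, the supports of the $C_i$ are distinct irreducible curves. If $M$ and $M'$ are combinations of $\ell$ and the $P_i$, then
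\begin{equation}\label{surface numbers}
M|_Y\cdot M'|_Y=m^{g-2}\langle M,M'\rangle.
\end{equation}

The only step in the construction of curves that needs $k=\overline{\mathbb{F}}_p$ is the following result.

\begin{thm}[Keel {\cite[Corollary 0.3]{Keel}}, extending Artin \cite{Art}]\label{keel}
A nef and big line bundle on a projective surface over $\overline{\mathbb{F}}_p$ is semi-ample.
\end{thm}

\begin{prop}\label{existence}
Suppose that $\langle\Delta,P_i\rangle<0$ for every component $P_i$ of $\Delta$. Let $R\subset Z^*$ be closed of codimension at least $2$. Then every finite set $F\subset Z^*\setminus(\Delta\cup R)$ lies on an irreducible projective curve disjoint from $\Delta\cup R$.
\end{prop}

\begin{proof}
Choose $Y$ as above, so that in addition $Y\cap R$ is finite. For real numbers $t_i$,
\[\Bigl(\sum_it_iC_i\Bigr)^2=\sum_it_i^2\,(\Delta|_Y\cdot C_i)-\sum_{i<j}(t_i-t_j)^2\,(C_i\cdot C_j).\]
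By \eqref{surface numbers}, the matrix $(C_i\cdot C_j)$ is thus negative definite. So there is a unique rational combination $C$ of the $C_i$ with $(\ell+C)\cdot C_i=0$ for all $i$.

Write $C=C^+-C^-$, with $C^+$ and $C^-$ effective and without common component. If $C^-\ne 0$, then $C\cdot C^-\ge-(C^-)^2>0$, whereas $C\cdot C^-=-\ell\cdot C^-<0$. Hence $C$ is effective. It follows that $M=\ell+C$ has degree zero on the $C_i$ and positive degree on every other curve of $Y$. Moreover $M^2=M\cdot\ell>0$.

By Theorem \ref{keel}, a multiple of $M$ defines a birational morphism $\varphi\colon Y\to\overline{Y}$ onto a projective surface, with $\varphi_*\mathcal{O}_Y=\mathcal{O}_{\overline{Y}}$. It contracts the $C_i$ and is an isomorphism elsewhere. The set $\varphi(Y\cap(\Delta\cup R))$ is finite and disjoint from $\varphi(F)$. A general hypersurface section of $\overline{Y}$ of large degree through $\varphi(F)$ is irreducible and misses this set. Its preimage is the required curve.
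\end{proof}

\begin{prop}\label{nonexistence}
If $\rho_{g-1}-1=\rho_g$, then every projective curve in $Z^*$ meets $D$.
\end{prop}

\begin{proof}
Suppose that $F$ is such a curve disjoint from $D$, and choose $Y\supset F$ as above with $\Delta=D$. Put $M=D-\rho_g\ell$. Proposition \ref{numbers} gives
\[\langle M,\ell\rangle=0,\qquad\langle M,M\rangle=\langle M,D\rangle=(\rho_{g-1}-1-\rho_g)\langle\ell,D\rangle=0.\]
By \eqref{surface numbers} and the Hodge index theorem on a resolution of $Y$, the class $M|_Y$ is numerically trivial. Then $D\cdot F=\rho_g\,\ell\cdot F>0$, a contradiction.
\end{proof}

\section{Hecke Translates of the Product Divisor}\label{hecke section}
Suppose that $B\subset A$ has degree prime to $p$. The complementary abelian subvariety $B^\perp$ has the same degree, and $B\times B^\perp\to A$ is an isogeny of degree prime to $p$. One recovers $A$ from the two polarized factors and an anti-symplectic isomorphism between the kernels of their polarizations. Dividing each factor by a maximal isotropic subgroup of that kernel makes it principally polarized.

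So for $p>n$, the pairs $(A,B)$ with $A\in\cZ_g$ and $B$ of degree at most $n$ are parametrized by finitely many stacks, each finite over $\cZ_g$. Each of these is related to some $\T_{g_1,a_1}\times\T_{g_2,a_2}$, with $a_1+a_2=g-1$, by a finite \'etale correspondence whose degrees are bounded in terms of $g$ and $n$.

For $g\ge 2$, let $\cD_g^{(n)}\subset\cZ_g$ be the reduced divisor of those $A$ that contain a supersingular elliptic curve of degree at most $n$. By the previous paragraph, there is a constant $c(g,n)$ independent of $p$ such that
\begin{equation}\label{hecke volume}
\mathrm{vol}\,\cD_g^{(n)}\le c(g,n)\,\rho_g\,v_g.
\end{equation}

\begin{proof}[Proof of Theorem \ref{hecke theorem}]
Assume $p>n^3$, and let $\Delta\subset Z^*$ be the closure of the preimage of $\cD_g^{(n)}$. By Lemma \ref{codimension lemma}, the locus to be avoided is the union of $\Delta$ and a closed set of codimension at least $2$, in which we include the boundary. We check the hypothesis of Proposition \ref{existence}.

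Let $A\in Z^\circ$, and let $E\subset A$ be a supersingular elliptic curve of degree $d\le n$. It defines an orthogonal summand $H_E$ of $H$, a line $\omega_E\subset K$, and a smooth branch of $\Delta$. Isogenies of degree prime to $p$ preserve $H$ with all of its structure. As in Lemma \ref{restriction lemma}, the branch therefore has normal bundle $-\ell$.

Let $E'\ne E$ be a second such curve, of degree $d'\le n$. The pullback of $\Theta$ to $E\times E'$ is ample and has Euler characteristic at most $dd'<p$. Hence $H_E\cap H_{E'}=0$, so that $\omega_E\ne\omega_{E'}$ and the two branches are transversal.

The number of branches through a point is bounded by a constant $b(g,n)$. Indeed, an elliptic curve of degree $d$ is determined by its norm endomorphism $\alpha$, which satisfies $\mathrm{Tr}(\alpha\alpha^\dagger)=2d^2$. This trace form is integral and positive definite on the lattice $\End(A)$, whose rank is at most $4g^2$.

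Finally, the norm endomorphism of $E^\perp$ is $d$ times the orthogonal projection. It maps $E'$ onto a supersingular elliptic curve of degree at most $n^3$ in $E^\perp$. Thus every principally polarized quotient of $E^\perp$ as above lies in $\cD_{g-1}^{(n^3)}$.

Now let $P$ be a component of $\Delta$. Pass to a finite \'etale cover of the normalization of $P\cap Z^\circ$ that is also finite \'etale over $\cZ_{g-1}^\circ$. There $\Delta$ pulls back to $-\ell$ plus an effective divisor, and this divisor is at most $b(g,n)$ times the pullback of $\cD_{g-1}^{(n^3)}$. By \eqref{hecke volume},
\[\langle\Delta,P\rangle\le\bigl(b(g,n)\,c(g-1,n^3)\,\rho_{g-1}-1\bigr)\langle\ell,P\rangle.\]
Since $g-1\ge 2$, equation \eqref{rho} shows that $\rho_{g-1}\to 0$ as $p\to\infty$. So the right side is negative for large $p$.
\end{proof}

\section{Complete Curves in the $a$-Number Strata}\label{main section}
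One pair $(g,p)$ is covered by neither Proposition \ref{existence} nor Proposition \ref{nonexistence}. We treat it first.

\begin{lem}\label{seven}
Let $(g,p)=(3,7)$. Then the projective curves in $Z^*\setminus D$ all lie in a proper closed subset of $Z^*$.
\end{lem}

\begin{proof}
Replace $Z^*$ by its normalization, which changes it only at the boundary. We claim that $D$ is $\Q$-Cartier. This can be checked in completed local rings. At a superspecial point it holds because the cone in Lemma \ref{local lemma}\eqref{l2} has class group $\Z/2$.

A boundary point corresponds to a superspecial principally polarized surface $B$. We use the description of degenerations in \cite[Chapters III and IV]{FC}. The $a$-number of a degenerating abelian variety is that of its abelian part, so along $Z^*$ the abelian part is constantly $B$. Up to a finite quotient, the completion of $Z^*$ is then the cone over $(B,L)$, where $L$ is numerically a positive multiple of the principal polarization. Over $z\in B$, the extension of $B$ by $\mathbb{G}_m$ is classified by $Nz$.

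The degenerating abelian variety has a supersingular elliptic factor exactly when $B$ has an elliptic factor in which the component of $Nz$ vanishes. So if $D$ passes through the boundary point, then $B=E\times E'$, and $D$ is the cone over the preimage under $[N]$ of the theta divisor $E\times\{0\}+\{0\}\times E'$. Numerically trivial line bundles on $B$ are torsion, so this preimage is $\Q$-linearly equivalent to a multiple of $L$. This proves the claim.

In characteristic $7$ there is only one supersingular elliptic curve $E$. Hence $\cD_2$ is irreducible, and it is the support of the divisor of $\chi_{10}$ on $\cZ_2$. It is thus $\Q$-linearly equivalent to a multiple of $\ell$, necessarily $\rho_2\ell$. By Lemmas \ref{restriction lemma} and \ref{arithmetic lemma}, the divisor $D$ restricts to $\ell/4$ on the normalization of each of its components. This holds away from finitely many points, and hence everywhere by normality.

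It follows that $D$ is nef and $D^3>0$, so $D$ is big. Write $D$, up to $\Q$-linear equivalence, as the sum of an ample and an effective $\Q$-divisor. A curve disjoint from $D$ has negative intersection with the effective divisor, and so lies in its support.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem}]
For $g=2$, the indecomposable locus of $\A_2$ is a finite image of $\M_2$, whose coarse space is affine \cite{Igu}. It therefore contains no complete curve. For $g\ge 3$ and $a\le g-2$, apply Proposition \ref{easy case}.

Let $g\ge 3$ and $a=g-1$. In case \eqref{e2}, Lemma \ref{arithmetic lemma} and Proposition \ref{nonexistence} show that every complete curve in $\cZ_g$ meets $\cD_g$. Case \eqref{e3} is Lemma \ref{seven}.

In all other cases $\rho_{g-1}<1$ by Lemma \ref{arithmetic lemma}. Proposition \ref{numbers} then gives $\langle D,P\rangle<0$ for every component $P$ of $D$. Let $R$ be the union of the boundary and the closures of the other components of the decomposable locus. It has codimension at least $2$ by Lemma \ref{codimension lemma}. Lift the given points to $Z^*$ and apply Proposition \ref{existence} with $\Delta=D$.
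\end{proof}

\begin{proof}[Proof of Corollary \ref{kodaira corollary}]
With level $N$ structure, the Torelli morphism from $\M_3$ to the indecomposable locus of $\A_3$ is quasi-finite. It is proper by stable reduction, and it is surjective by \cite{OU}. So every complete curve in $\T_{3,2}^{\ind}$ is dominated by a smooth projective curve that carries a non-isotrivial family of smooth genus $3$ curves with those Jacobians. Conversely, such a family with all fibers of $a$-number at least $2$ defines a complete curve in $\T_{3,2}^{\ind}$. Both assertions now follow from Theorem \ref{main theorem} and Torelli's theorem.
\end{proof}

\end{document}
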